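\documentclass[11pt]{article}
\usepackage[plain]{fullpage}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newcommand{\bg}{\operatorname{big}}
\newcommand{\cost}{\operatorname{cost}}

\begin{document}

\title{\textbf{Monopolar partitions in graphs containing no long claws:\\ a complexity dichotomy}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
A monopolar partition of a graph splits its vertices into an independent set and a set inducing a disjoint union of cliques. Deciding whether such a partition exists is NP-complete. Polynomial-time algorithms are known for a few small forbidden induced subgraphs, such as the claw, the chair and $P_5$. We solve the problem in polynomial time for $F$-free graphs, where $F$ is any fixed graph whose components are paths and subdivided claws. The algorithm allows precolored vertices and arbitrary costs on the cliques, and it returns a cheapest partition. It follows that, unless $\mathrm{P}=\mathrm{NP}$, the {\sc monopolar extension} problem is polynomial-time solvable in a class defined by finitely many forbidden induced subgraphs if and only if one of them is such a graph $F$. The proof combines separators that may be large but have short descriptions with a reduction to matchings saturating a given set of vertices.
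\end{abstract}

\section{Introduction}

A graph is \emph{monopolar} if its vertices can be colored white and black so that the white vertices form an independent set and every connected component of the black subgraph is a clique. Monopolar graphs generalize both bipartite graphs and split graphs, and form a basic subclass of the polar graphs of Tyshkevich and Chernyak \cite{TC}. In the {\sc monopolar extension} problem, also called {\sc list monopolar partition}, some vertices are colored in advance, and we ask whether the coloring can be completed.

Recognizing monopolar graphs is NP-complete \cite{Far}, even for triangle-free planar graphs \cite{LN}. Polynomial-time algorithms exist for cographs \cite{EMW}, chordal graphs \cite{EHSW} and claw-free graphs \cite{CH}. Le and Nevries \cite{LN} obtained such algorithms for chair-free, hole-free and $P_5$-free graphs by reducing the extension problem to {\sc 2-sat}. We are not aware of an earlier result covering all forbidden paths, or all forbidden subdivided claws.

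Let $S_{i,j,k}$ be the tree formed by three paths with $i$, $j$ and $k$ edges that share one end. Let $\mathcal S$ be the class of graphs in which each component is some $S_{i,j,k}$ with $i,j,k\ge 0$. Hertz, Lozin, Ries, Zamaraev and de Werra \cite{HLRZW} studied the monopolar partitions in which all black cliques have size two, that is, dominating induced matchings. They showed how to find one in an $S_{2,2,2}$-free graph, by a reduction to matchings saturating a prescribed set. They also conjectured that forbidding any graph of $\mathcal S$ makes that problem tractable. Brandst\"adt and Mosca settled further cases, among them $S_{2,2,3}$, $S_{1,1,5}$ and $P_9$ \cite{BM1,BM2,BM3}.

We prove that forbidding a graph of $\mathcal S$ suffices for monopolar partitions in general.

\begin{itemize}
\item For every $F\in\mathcal S$, a monopolar partition of minimum cost extending a given precoloring can be found in polynomial time in $F$-free graphs. The cost of a clique may be any polynomial-time computable function of it (Theorem~\ref{thm:main}). In particular, monopolarity can be tested in polynomial time in $P_t$-free graphs and in $S_{t,t,t}$-free graphs, for every $t$.
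\item For a finite set $M$ of graphs, {\sc monopolar extension} in $M$-free graphs is polynomial-time solvable if $M$ meets $\mathcal S$, and NP-complete otherwise (Theorem~\ref{thm:dichotomy}).
\end{itemize}

The first result contains the conjecture of \cite{HLRZW} as the case where only cliques of size two have finite cost. In the general case two features of that problem are lost: feasible graphs need not be $K_4$-free, and solutions need not be maximum induced matchings.

We use extended strip decompositions, which were introduced by Chudnovsky and Seymour \cite{CS}, through a theorem of Bourneuf, Masa\v r\'\i kov\'a, Nadara and Pilipczuk \cite{BMNP}. Two further ideas come from work on {\sc maximum weight independent set}. One is to combine the parts of such a decomposition by a matching \cite{CPPT,ACDR}. The other is to bound the number of highly connected vertices in sparse graphs with no long claws \cite{ACPR}. The polynomial-time algorithms of \cite{ACDR,ACPR,CR} need bounded degree or an excluded biclique, whereas monopolar graphs contain arbitrarily large cliques and induced bicliques. Our way around this is to group the vertices, depending on the unknown solution, into sets that we call \emph{seeds}. There are only polynomially many possible seeds, and no $4$-cycle passes through four different seeds of a solution. A separator made of few seeds can therefore be guessed, however many vertices it has.

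\medskip
Section~\ref{sec:seeds} presents the forcing rules and the seeds. In Section~\ref{sec:hubs} we show that deleting a few seeds either splits the graph in a balanced way or leaves a main part with an extended strip decomposition. Section~\ref{sec:junctions} describes this main part. Section~\ref{sec:algorithm} gives the algorithm, Section~\ref{sec:dichotomy} the dichotomy, and Section~\ref{sec:conclusion} some open problems.

\medskip
All graphs are finite and simple. For a set $U$ of vertices of $G$, we write $G[U]$ for the induced subgraph, $N(U)$ for the set of vertices outside $U$ with a neighbor in $U$, and $N[U]=U\cup N(U)$. We identify components with their vertex sets. Two disjoint sets are \emph{complete} (resp.\ \emph{anticomplete}) if all (resp.\ no) edges between them are present. A graph is \emph{$F$-free} if it has no induced copy of $F$, and \emph{$M$-free} if it is $F$-free for all $F\in M$. The \emph{butterfly}, the \emph{gem} and the \emph{$4$-wheel} are obtained from $2K_2$, $P_4$ and $C_4$, respectively, by adding a \emph{center} adjacent to all four vertices.

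\section{Forcing rules and seeds}\label{sec:seeds}

An \emph{instance} consists of a graph $G$, a set $B_0\subseteq V(G)$, and a polynomial-time computable function assigning to each clique $C$ a value $\cost(C)\in\mathbb Q\cup\{\infty\}$. A coloring of $G$, or of an induced subgraph of $G$, is \emph{feasible} if the white vertices are independent and avoid $B_0$, and every black component is a clique of finite cost. Its cost is the sum of the costs of its black components. We look for a cheapest feasible coloring of $G$. A vertex can be precolored white by giving infinite cost to all cliques containing it.

Until the end of Section~\ref{sec:algorithm}, $F\in\mathcal S$ is fixed and $G$ is $F$-free. We fix $d,t\ge1$ such that $F$ is an induced subgraph of the disjoint union of $d$ copies of $S_{t,t,t}$.

\begin{lemma}\label{lem:forcing}
In a feasible coloring of $G$, the colors alternate on every induced $C_4$, the center of every induced butterfly is white, and both vertices of degree two of every induced gem are white. If $G$ has an induced $4$-wheel, then it has no feasible coloring.
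\end{lemma}

\begin{proof}
An induced $C_4$ has a white vertex. Its two neighbors on the cycle are black and nonadjacent, so the fourth vertex is white.

The neighborhood of a white vertex is a disjoint union of cliques. The neighborhood of a black vertex consists of a black clique and a white independent set. Now $2K_2$ has no partition into a clique and an independent set. The path $P_4$ is not a disjoint union of cliques, and in its only such partition the independent set consists of the two ends. Finally, $C_4$ is not a disjoint union of cliques and has no such partition.
\end{proof}

Suppose that a butterfly or a gem forces a vertex $v$ to be white. If $v\in B_0$, we reject the instance. Otherwise we delete $v$ and add its neighbors to $B_0$, which gives an equivalent $F$-free instance. We also reject if there is an induced $4$-wheel. From now on, therefore, $G$ is \emph{clean}: it has no induced butterfly, gem or $4$-wheel.

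Consider the smallest equivalence relation on $V(G)$ in which opposite vertices of every induced $C_4$ are equivalent. By Lemma~\ref{lem:forcing}, its classes are monochromatic in every feasible coloring.

\begin{definition}
A \emph{white seed} is one of these classes. A \emph{black seed} is a clique $C$ containing a vertex $v$ such that $N(v)\setminus C$ is independent. The color is part of the seed. For a white seed $s$, let $D(s)=s$. For a black seed $s$, let $D(s)$ be the union of $s$ and all white seeds that meet $N(s)$. For a set $Y$ of seeds, let
\[
D(Y)=\bigcup_{s\in Y}D(s),\qquad G_Y=G-D(Y).
\]
\end{definition}

\begin{lemma}\label{lem:list}
All seeds can be listed in polynomial time.
\end{lemma}

\begin{proof}
This is clear for white seeds. For each vertex $v$, we find by {\sc 2-sat} one partition of $N(v)$ into a clique and an independent set, if there is one. A clique and an independent set share at most one vertex. Hence every other such partition arises by moving at most one vertex in each direction.
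\end{proof}

We fix a \emph{representative} vertex in every seed. For the analysis, we assume that $G$ has a feasible coloring, and we fix a cheapest one, $\gamma$. The \emph{true} seeds are the black components of $\gamma$, which are black seeds, and the white seeds that are white in $\gamma$. They partition $V(G)$. If $Y$ is a set of true seeds, then $D(Y)$ is a union of true seeds, and its black vertices are exactly the vertices of the black seeds in $Y$.

\begin{lemma}\label{lem:seeds}
Let $Y$ be a set of true seeds.
\begin{itemize}
\item[(a)] Every edge between $D(Y)$ and $G_Y$ has a white end in $D(Y)$ and a black end in $G_Y$.
\item[(b)] Let $s$ be a true seed with representative $r$. If $r\in D(Y)$, then $D(s)\subseteq D(Y)$. Otherwise $D(s)\setminus D(Y)$ lies in the component of $G_Y$ containing $r$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) All neighbors of a black vertex of $D(Y)$ belong to $D(Y)$. So the end in $D(Y)$ is white, and the other end is black.

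(b) Suppose that $r\in D(Y)$. If $s$ is white, then $s\subseteq D(Y)$, and if $s$ is black, then $s\in Y$. In both cases $D(s)\subseteq D(Y)$.

Next, consider a true white seed that is disjoint from $D(Y)$. By (a), all its neighbors are in $G_Y$. Opposite vertices of a $C_4$ have a common neighbor, so this seed lies in one component of $G_Y$. This proves the second statement when $s$ is white. If $s$ is black, then it is a clique of $G_Y$. Each white seed in $D(s)$ is either contained in $D(Y)$, or lies in one component of $G_Y$ and has a neighbor in $s$.
\end{proof}

Call two vertex sets \emph{unrelated} if no true seed meets both.

\begin{lemma}\label{lem:sparse}
\leavevmode
\begin{itemize}
\item[(a)] No $4$-cycle of $G$, induced or not, has its vertices in four different true seeds.
\item[(b)] For all $p,q$ there is a number $\rho(p,q)$, depending only on $p$ and $q$, such that any $\rho(p,q)$ pairwise unrelated sets of size at most $p$ include $q$ pairwise anticomplete sets.
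\end{itemize}
\end{lemma}

\begin{proof}
(a) Adjacent vertices in different true seeds have different colors. Such a cycle would therefore be induced and have two opposite white vertices. These lie in the same seed.

(b) Order the sets, and the vertices within each set. If two sets are not anticomplete, label the pair by some $(i,j)$ such that the $i$th vertex of the earlier set is adjacent to the $j$th vertex of the later one. Suppose that all pairs among four sets have the label $(i,j)$. Then the $i$th vertices of the first two sets and the $j$th vertices of the last two contradict (a). The statement now follows from Ramsey's theorem.
\end{proof}

A \emph{solution} of a set $U\subseteq V(G)$ is a feasible coloring of $G[U]$ in which every vertex with a neighbor outside $U$ is black.

\begin{lemma}\label{lem:replace}
Let $Y$ be a set of true seeds, and let $U$ be a union of components of $G_Y$. Replacing $\gamma$ on $U$ by any solution of $U$ gives a feasible coloring of $G$. The restriction of $\gamma$ to $U$ is a cheapest solution of $U$.
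\end{lemma}

\begin{proof}
By Lemma~\ref{lem:seeds}(a), $N(U)$ is white and the restriction of $\gamma$ is a solution of $U$. Both before and after the replacement, every edge leaving $U$ has one black end and one white end. Thus feasibility is preserved and costs add up. The last statement follows from the choice of $\gamma$.
\end{proof}

\section{Balanced separators and hubs}\label{sec:hubs}

We need some constants, which depend only on $d$ and $t$. By Ramsey's theorem, there is a number $h$ with the following property: whenever the $4$-subsets of $\{1,\dots,h\}$ are labeled with at most $3^{100t^2}$ labels, there are $6t+2$ indices all of whose $4$-subsets have the same label. Let
\begin{align*}
a&=(3t+1)\rho(3t+1,d), & c&=a+h+t\rho(t,3)+th^2,\\
b&=a+h+(3t+11)(c+1)+6, & k&=2b+2 .
\end{align*}

\begin{definition}
A \emph{block} is a component of $G_X$ for a set $X$ of at most $k$ seeds. It is a \emph{true block} if $X$ can be chosen to consist of true seeds.
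\end{definition}

By Lemma~\ref{lem:list}, all blocks can be listed in polynomial time. Our aim is to solve each true block using solutions of smaller ones.

Fix a set $X$ of at most $k$ true seeds and a component $K$ of $G_X$. The \emph{weight} of a vertex set is the number of seeds of $X$ whose representative it contains. A set is \emph{big} if its weight exceeds $|X|/2$. A graph $G_Y$ has at most one big component. We denote it by $\bg(Y)$, and put $\bg(Y)=\emptyset$ if there is none. Clearly, $Y\subseteq Y'$ implies $\bg(Y')\subseteq\bg(Y)$.

\begin{lemma}\label{lem:small}
Let $Y$ be a set of at most $b+1$ true seeds, one of which meets $K$. Then every component of $G[K\setminus D(Y)]$ that is disjoint from $\bg(Y)$ is a true block smaller than $K$.
\end{lemma}

\begin{proof}
Such a component $K'$ is a proper subset of $K$ and a component of $G_{X\cup Y}$. It lies in a component $Q$ of $G_Y$ that is not big. Let $X'$ consist of the seeds of $X$ with representative in $Q$, so that $|X'|\le b+1$. By Lemma~\ref{lem:seeds}(b), $Q\setminus D(X)=Q\setminus D(X')$. Hence $K'$ is a component of $G_{X'\cup Y}$, and $|X'\cup Y|\le k$.
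\end{proof}

We call $X$ \emph{inseparable} if $\bg(Y)\ne\emptyset$ for every set $Y$ of at most $b$ true seeds. A vertex $v$ is a \emph{hub} if it has a neighbor in $\bg(Y)$ for every set $Y$ of at most $c$ true seeds.

\begin{lemma}\label{lem:hubs}
There is a set $Y_1$ of at most $a+h$ true seeds such that $G_{Y_1}$ is $S_{t,t,t}$-free and contains no hub.
\end{lemma}

\begin{proof}
Take a maximal family of pairwise unrelated induced copies of $S_{t,t,t}$. Since $G$ is $F$-free, Lemma~\ref{lem:sparse}(b) shows that it has fewer than $\rho(3t+1,d)$ members. Let $Y_0$ be the set of true seeds meeting them. Then $|Y_0|\le a$, and $G_{Y_0}$ is $S_{t,t,t}$-free. It suffices to show that the hubs in $G_{Y_0}$ lie in fewer than $h$ true seeds, since we can then add these seeds to $Y_0$. Suppose instead that $v_1,\dots,v_h$ are hubs in $G_{Y_0}$ from different true seeds.

A \emph{leg} of $v_i$ is an induced path on $t$ vertices in $G_{Y_0}-v_i$ whose first vertex is the only neighbor of $v_i$ on it. Three pairwise anticomplete legs would form an $S_{t,t,t}$ with $v_i$. So a maximal family of pairwise unrelated legs has fewer than $\rho(t,3)$ members. It follows that there is a set $Z_i$ of at most $t\rho(t,3)$ true seeds whose union meets every leg of $v_i$.

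We now choose a path $R_{\{i,j\}}$ with fewer than $t$ vertices for each pair $i<j$, one pair at a time. Let $Z$ consist of $Y_0$, $Z_i$, the true seeds containing $v_1,\dots,v_h$, and the true seeds meeting the paths chosen so far. Then $|Z|\le c$, so the connected set $\bg(Z)$ meets both $N(v_i)$ and $N(v_j)$. Let $R_{\{i,j\}}$ be a shortest path from $N(v_i)$ to $N(v_j)$ within $\bg(Z)$. It is induced, $v_i$ is adjacent only to its first vertex, and $v_j$ is adjacent only to its last vertex. It has fewer than $t$ vertices, since otherwise it would begin with a leg avoiding the seeds of $Z_i$. Put also $R_{\{i\}}=\{v_i\}$. The sets $R_I$, for $|I|\in\{1,2\}$, are pairwise unrelated.

Each increasing $4$-tuple of indices determines ten sets $R_I$, and thus a list of $10t$ vertex positions, some of them vacant. Label the tuple by recording, for every two positions, whether they hold adjacent vertices, hold nonadjacent vertices, or include a vacant one. By the choice of $h$, after discarding indices and renumbering the rest in order, all $4$-tuples from $\{1,\dots,6t+2\}$ have the same label.

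Let $I$ and $J$ be sets of one or two odd indices in this range, neither containing the other. We claim that $R_I$ and $R_J$ are anticomplete. Suppose that the $p$th vertex of $R_I$ is adjacent to the $q$th vertex of $R_J$. Choose $i\in I\setminus J$ and $j\in J\setminus I$. Obtain $I'$ from $I$ by replacing $i$ with $i+1$, and $J'$ from $J$ by replacing $j$ with $j+1$. Extend $I\cup J$ to a $4$-tuple of odd indices. The two replacements preserve the order within this tuple. Hence the $p$th vertices of $R_I$ and $R_{I'}$ are both adjacent to the $q$th vertices of $R_J$ and $R_{J'}$. This contradicts Lemma~\ref{lem:sparse}(a).

The sets $R_I$ with odd indices therefore induce a subdivision of $K_{3t+1}$ in which every edge is subdivided. It contains an induced $S_{t,t,t}$ and lies in $G_{Y_0}$, a contradiction.
\end{proof}

An \emph{extended strip decomposition} of a graph $G'$ consists of a simple graph $H$, whose vertices we call \emph{nodes}, and a partition of $V(G')$ into possibly empty sets $\eta(x)$, $\eta(xy)$ and $\eta(xyz)$, indexed by the nodes, edges and triangles of $H$. Each \emph{strip} $\eta(xy)$ has two specified subsets $\eta(xy,x)$ and $\eta(xy,y)$, its \emph{ends} at $x$ and at $y$, which may overlap. Ends of different strips at the same node are complete to each other. Every other edge between different sets of the partition joins
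\begin{itemize}
\item a set $\eta(x)$ to an end at $x$, or
\item a set $\eta(xyz)$ to $\eta(xy,x)\cap\eta(xy,y)$, where $xy$ is any edge of the triangle.
\end{itemize}
The \emph{particles} of the decomposition include the sets $\eta(x)$, the sets $\eta(xyz)$, and the sets
\[
\eta(x)\cup\eta(y)\cup\eta(xy)\cup\bigcup_{z}\eta(xyz)\qquad (xy\in E(H)).
\]
These are the only particles that we need. Observe that a connected set meeting at most one strip is contained in a particle.

\begin{theorem}[\cite{BMNP}]\label{thm:esd}
For fixed $t$, there is a polynomial-time algorithm that, given an $S_{t,t,t}$-free graph $G'$ with nonnegative vertex weights, finds a set $S$ of at most $3t+11$ vertices and an extended strip decomposition of $G'-N[S]$ in which every particle has at most half of the total weight of $G'$.
\end{theorem}

\begin{lemma}\label{lem:mainpart}
Suppose that $X$ is inseparable. Let $Y_1$ be as in Lemma~\ref{lem:hubs}, and let $S$ and $(H,\eta)$ be the output of Theorem~\ref{thm:esd} for $G_{Y_1}$. Then no particle is big. Moreover, there is a set $Y\supseteq Y_1$ of at most $b-5$ true seeds, one of which meets $K$, such that $\bg(Y)$ is disjoint from $N[S]$.
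\end{lemma}

\begin{proof}
The total weight is at most $|X|$, which gives the first statement. No vertex $v\in S$ is a hub, so there is a set $Y_v$ of at most $c$ true seeds with $\bg(Y_v)\cap N(v)=\emptyset$. Let $Y$ consist of $Y_1$, all sets $Y_v$, the true seeds meeting $S$, and one true seed meeting $K$.
\end{proof}

\section{Junctions and ports}\label{sec:junctions}

Let $(H,\eta)$ be an extended strip decomposition of an induced subgraph of $G$, and let $B$ be a connected set of vertices of that subgraph. In this section, all sets of the decomposition are replaced by their intersections with $B$.

\begin{definition}
A node with exactly two nonempty ends is a \emph{joint}. If a node has at least three nonempty ends, then these ends are \emph{ports} and their union is a \emph{junction}. Two strips are \emph{consecutive} if they have the two nonempty ends of a joint. Each strip is consecutive to at most two others, so the strips form paths and cycles, called \emph{chains}. Two ports are \emph{paired} if they belong to the same chain and to different junctions. A \emph{fragment} is a component of the graph obtained from $G[B]$ by deleting all junctions.
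\end{definition}

A chain has at most two ports, so each port is paired with at most one other.

We shall use the following observation. Follow a path in $G[B]$, and let $u,u'$ be two successive vertices among those that lie in strips. They are adjacent, or are joined through a single set $\eta(x)$ or $\eta(xyz)$. In each case, if $u$ and $u'$ lie in different strips, then they lie in two ends at a common node. Therefore
\begin{equation}\label{eq:change}
\text{a path changes strips only at a joint or between two vertices of one junction.}
\end{equation}

\begin{lemma}\label{lem:structure}
\leavevmode
\begin{itemize}
\item[(a)] The junctions are pairwise disjoint.
\item[(b)] Every edge between different junctions joins two paired ports.
\item[(c)] The neighbors in $B$ of a fragment lie in one junction or in two paired ports.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Suppose that $v$ lies in the junctions at $x$ and at $y$, so that $v\in\eta(xy)$. Choose $p,p'$ from two other ports at $x$, and $q,q'$ from two other ports at $y$. These four vertices are adjacent to $v$, and $pp'$ and $qq'$ are edges. An edge between $\{p,p'\}$ and $\{q,q'\}$ can only join strips $\eta(xz)$ and $\eta(yz)$ with the same $z$. Hence such edges form a matching. According to whether there are zero, one or two of them, we obtain an induced butterfly, gem or $4$-wheel. But $G$ is clean.

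(b), (c) Suppose that two ports of different junctions are joined by a path with no inner vertex in a junction. By (a) and \eqref{eq:change}, they belong to the same chain, so they are paired. This proves (b). It also shows that a fragment with neighbors in different junctions has neighbors in two paired ports $A$ and $A'$. Any port containing a further neighbor is in a different junction from one of $A,A'$. It is therefore paired with that port, and so it equals the other one.
\end{proof}

For the rest of the section, $X$ is inseparable, $Y$ and $(H,\eta)$ are as in Lemma~\ref{lem:mainpart}, and $B=\bg(Y)$.

\begin{lemma}\label{lem:colors}
\leavevmode
\begin{itemize}
\item[(a)] For every joint there is a true seed $s$ such that $D(s)$ contains one of its two nonempty ends.
\item[(b)] The white vertices of a junction $P$ lie in at most one port. Its black vertices lie in one black component $C_P$, and $P\subseteq D(C_P)$. Every vertex of $C_P\setminus P$ lies in a fragment all of whose neighbors in $B$ belong to $P$.
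\end{itemize}
\end{lemma}

\begin{proof}
(a) The two ends $A,A'$ are complete to each other, so one of them, say $A'$, is entirely black. If $A'$ lies in one black component, take this component as $s$. Otherwise $A'$ has two nonadjacent vertices and $A$ is entirely white. Any two vertices of $A$ are then opposite in an induced $C_4$, so $A$ lies in one true white seed.

(b) The ports are pairwise complete, so at most one of them contains a white vertex. At least two ports are thus entirely black, and they lie in one black component $C_P$. Every vertex of $P$ is in $N[C_P]$. Hence $C_P$ contains all black vertices of $P$, and $P\subseteq D(C_P)$.

By Lemma~\ref{lem:seeds}(a), $C_P\subseteq B$. As $C_P$ is a clique, a vertex of $C_P\setminus P$ has neighbors in two ports of $P$. By Lemma~\ref{lem:structure}(b), it is not in another junction. By Lemma~\ref{lem:structure}(c), its fragment has no neighbor in another junction.
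\end{proof}

\begin{lemma}\label{lem:fragment}
Let $Q$ be a fragment. Let $Y'\supseteq Y$ be a set of at most $|Y|+2$ true seeds that contains $C_P$ for every junction $P$ with a neighbor in $Q$. Then $\bg(Y')$ is disjoint from $Q$. In particular, $B$ contains a junction.
\end{lemma}

\begin{proof}
We have $N(Q)\subseteq D(Y')$. So if $\bg(Y')$ meets $Q$, it is contained in $Q$. Suppose that this is the case. Since no particle is big, every big connected subset of $B$ meets at least two strips.

By \eqref{eq:change}, the strips meeting $Q$ belong to one chain, say $E_1,\dots,E_r$ in this order. For $1\le i<r$, let $s_i$ be the seed given by Lemma~\ref{lem:colors}(a) for the joint between $E_i$ and $E_{i+1}$. If the chain is a cycle, obtain $Z$ from $Y'$ by adding such a seed for the joint between $E_r$ and $E_1$. Otherwise let $Z=Y'$. In both cases $|Z|\le b-2$.

By \eqref{eq:change}, the strips met by $\bg(Z\cup\{s_i\})$ are either all among $E_1,\dots,E_i$ or all among $E_{i+1},\dots,E_r$. Call $i$ \emph{left} in the first case and \emph{right} in the second. Declare $0$ to be right and $r$ to be left. Then there is an $i$ such that $i-1$ is right and $i$ is left. Add $s_{i-1}$ and $s_i$ to $Z$, omitting any that is undefined. The resulting set has at most $b$ seeds, so there is still a big component. This component meets no strip other than $E_i$, a contradiction.

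If $B$ had no junction, then $Q=B$ and $Y'=Y$ would contradict what we have just proved.
\end{proof}

\section{Monopolar partitions in $F$-free graphs}\label{sec:algorithm}

We first show how to combine colorings along the junctions. Consider any decomposition and connected set $B$ as at the start of Section~\ref{sec:junctions}, with at least one junction, and let $U\subseteq B$. Every fragment has a neighbor in a junction. We define two kinds of \emph{pieces}.
\begin{itemize}
\item For a junction $P$, take $P$ together with all fragments whose neighbors in $B$ lie in $P$. The intersection of this set with $U$ is the \emph{junction piece} $J_P$.
\item For paired ports $A,A'$, take $A\cup A'$ together with all fragments that have neighbors in both. The intersection of this set with $U$ is a \emph{link}.
\end{itemize}
By Lemma~\ref{lem:structure}, every vertex and every edge of $G[U]$ lies in a piece. Two pieces can intersect only if one is a junction piece and the other is a link, and then they intersect within their common port. When speaking of the colors on a port, we mean its vertices in $U$.

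\begin{definition}
A coloring of a piece is \emph{admissible} if its white vertices are independent, avoid $B_0$ and have no neighbor outside $U$, and if the following holds.
\begin{itemize}
\item For a junction piece $J_P$: at most one port of $P$ contains white vertices, and every black component is a clique of finite cost.
\item For a link: no black vertex of a port has a black neighbor in the link outside that port, and every black component outside the two ports is a clique of finite cost.
\end{itemize}
The cost of the coloring is the sum of the costs of the cliques just mentioned.
\end{definition}

Suppose that we choose an admissible coloring of every piece, and that these colorings agree on common vertices. We call this a \emph{selection}. In the resulting coloring of $U$, every black component lies in one junction piece, or in one link outside its ports. Hence a selection defines a solution of $U$, whose cost is the sum of the costs of the chosen colorings.

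The next lemma reduces the search for a selection to a weighted version of the matching problem used in \cite{HLRZW}.

\begin{lemma}\label{lem:matching}
Given a list of admissible colorings for each piece, one can find in polynomial time a cheapest selection from these lists, or decide that there is none.
\end{lemma}

\begin{proof}
A minimum over an empty set is $\infty$. For a junction $P$, let $c_P$ be the least cost of a listed coloring of $J_P$ in which all paired ports are entirely black. Put $c'_P=c_P$ if $c_P$ is finite, and $c'_P=0$ otherwise.

Let $\varphi$ be a listed coloring of a link $L$. A port $A$ of $L$ is \emph{active} if it contains a white vertex. If $A$ is active and belongs to the junction $P$, its \emph{surcharge} is the least cost of a listed coloring of $J_P$ that agrees with $\varphi$ on $A$, minus $c'_P$. In any such coloring, all other ports of $P$ are entirely black. For a set $T$ of ports of $L$, let $f_L(T)$ be the minimum of the cost plus the surcharges, over all listed $\varphi$ whose set of active ports is $T$.

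A cheapest selection therefore corresponds to a choice of sets $T_L$ minimizing
\[
\sum_P c'_P+\sum_L f_L(T_L),
\]
subject to the condition that each junction $P$ has at most one active port, and exactly one if $c_P=\infty$.

We build an edge-weighted graph in which some vertices are \emph{required}. Edges of infinite weight are omitted. Each junction $P$ is a vertex, required if and only if $c_P=\infty$. Let $L$ be a link with ports $A\subseteq P$ and $A'\subseteq P'$, and put $f=f_L$.
\begin{itemize}
\item If $f_0=f(\{A,A'\})$ is finite, add two required vertices $u,u'$ and a nonrequired vertex $z$. Add edges $Pu$ and $P'u'$ of weight $0$. Add edges $uu'$, $u'z$ and $uz$ of weights $f(\emptyset)-f_0$, $f(\{A\})-f_0$ and $f(\{A'\})-f_0$, respectively.
\item Otherwise add one vertex $z$, required if and only if $f(\emptyset)=\infty$. Let $f_0=f(\emptyset)$ if this value is finite, and $f_0=0$ if not. Add edges $Pz$ and $P'z$ of weights $f(\{A\})-f_0$ and $f(\{A'\})-f_0$, respectively.
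\end{itemize}
Regard a port as active if its junction is matched into the gadget of its link. The matchings of a gadget that saturate its new required vertices correspond exactly to the sets $T$ with $f(T)<\infty$, and have weight $f(T)-f_0$.

It remains to find a matching of minimum weight saturating all required vertices. Take a second copy of the graph with all weights zero, and join each nonrequired vertex to its copy by an edge of weight zero. The task is now to find a perfect matching of minimum weight, which can be done in polynomial time \cite{Edm}.
\end{proof}

\begin{theorem}\label{thm:main}
For every $F\in\mathcal S$ there is a polynomial-time algorithm that, given an instance whose graph is $F$-free, finds a cheapest feasible coloring or reports that there is no feasible coloring.
\end{theorem}

\begin{proof}
We make $G$ clean and list all seeds and blocks. We then process the blocks in order of increasing size, storing a solution for some of them.

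Let $K$ be the current block. For a set $Z$ of at most $b+1$ seeds, define a partial coloring $\gamma_Z$ of $K$ as follows. A vertex of $K\cap D(Z)$ is black if it lies in a black seed of $Z$, and white otherwise. Each component of $G[K\setminus D(Z)]$ that has a stored solution is colored by that solution. The remaining vertices are uncolored. We generate candidate colorings of $K$ in two ways.

\begin{itemize}
\item[(1)] Every $\gamma_Z$ that colors all of $K$ is a candidate.
\item[(2)] We try all sets $X$ of at most $k$ seeds and all sets $Y_1\subseteq Y$ of at most $b$ seeds such that $G_{Y_1}$ is $S_{t,t,t}$-free. We apply Theorem~\ref{thm:esd} to $G_{Y_1}$ with the weights given by $X$, obtaining $S$ and $(H,\eta)$. For each component $B$ of $G_Y$ that avoids $N[S]$ and has a junction, we form the pieces for $U=K\cap B$. The list of a piece consists of all restrictions of the colorings $\gamma_Z$ that color the whole piece and are admissible. If Lemma~\ref{lem:matching} returns a selection, then its coloring of $U$, together with $\gamma_Y$ on $K\setminus B$, is a candidate.
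\end{itemize}

We discard the candidates that are not solutions of $K$, and store a cheapest remaining one, if there is any. At the end, if every component of $G$ has a stored solution, we return their union. Otherwise we report that there is no feasible coloring.

The running time is polynomial, and any coloring returned is feasible. So suppose that $G$ has a feasible coloring, and let $\gamma$ be a cheapest one, as before. We prove by induction on $|K|$ that a cheapest solution is stored for every true block $K$. This suffices, because the components of $G$ are true blocks.

Let $K$ be a component of $G_X$, where $X$ is a set of at most $k$ true seeds. Lemma~\ref{lem:small} and the induction hypothesis give the following.

\medskip\noindent
$(*)$ \emph{Let $Z$ be a set of at most $b+1$ true seeds, one of which meets $K$. Then $\gamma_Z$ agrees with $\gamma$ on $K\cap D(Z)$, and it is a cheapest solution on every component of $G[K\setminus D(Z)]$ disjoint from $\bg(Z)$.}

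\medskip\noindent
By Lemma~\ref{lem:replace}, we may substitute $\gamma_Z$ for $\gamma$ on any collection of these components. The coloring of $G$ stays feasible, and the cost on each component is unchanged.

\medskip\noindent
\textbf{Case 1.} \emph{$X$ is not inseparable.} Take a set of at most $b$ true seeds that leaves no big component, and add a true seed meeting $K$. For the resulting set $Z$, the coloring $\gamma_Z$ is a cheapest solution of $K$, by $(*)$. It is generated in step (1).

\medskip\noindent
\textbf{Case 2.} \emph{$X$ is inseparable.} Consider step (2) with this $X$, with $Y_1$ and $Y$ from Lemma~\ref{lem:mainpart}, and with $B=\bg(Y)$. By Lemma~\ref{lem:fragment}, $B$ has a junction. We show that the lists contain a selection with the same cost as $\gamma$ on $U$.

For a junction piece $J_P$, take $Z=Y\cup\{C_P\}$. For a link between $P$ and $P'$, take $Z=Y\cup\{C_P,C_{P'}\}$. The ports of the piece lie in $D(Z)$, so $\gamma_Z$ agrees with $\gamma$ on them. Every component of $G[K\setminus D(Z)]$ that meets the piece lies in one of its fragments. Such a component is contained in the piece, and it is disjoint from $\bg(Z)$ by Lemma~\ref{lem:fragment}. By $(*)$, $\gamma_Z$ colors the whole piece, and on the piece it agrees with a feasible coloring $\gamma'$ of $G$, obtained by substituting on these components.

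We check that this coloring of the piece is admissible. A vertex of the piece with a neighbor outside $U$ is black. This follows from Lemma~\ref{lem:seeds}(a), applied to $X\cup Y$, if the vertex lies in $D(Z)$, and from the definition of a solution otherwise. Next, $\gamma'$ agrees with $\gamma$ on $N[C_P]\subseteq D(Z)$, so $C_P$ is a black component of $\gamma'$. It is either contained in $U$ or disjoint from $U$, and $C_P\cap U\subseteq J_P$ by Lemma~\ref{lem:colors}(b). For a link, the same holds for $P'$. Hence no black component of $\gamma'$ leaves a junction piece, and in a link no black edge leaves a port. Finally, at most one port of $P$ has white vertices, again by Lemma~\ref{lem:colors}(b). Thus the coloring is admissible, and it has the same cost as $\gamma$ on this piece.

All these colorings agree with $\gamma$ on the ports, so they form a selection, whose cost is that of $\gamma$ on $U$. Now $U$ is a union of components of $G_{X\cup Y}$. By Lemma~\ref{lem:replace}, the selection returned by Lemma~\ref{lem:matching} is therefore a cheapest solution of $U$. By $(*)$ with $Z=Y$, combining it with $\gamma_Y$ on $K\setminus B$ gives a cheapest solution of $K$.
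\end{proof}

\section{The dichotomy}\label{sec:dichotomy}

\begin{theorem}\label{thm:dichotomy}
Let $M$ be a finite set of graphs. If $M$ contains a graph of $\mathcal S$, then {\sc monopolar extension} is polynomial-time solvable in $M$-free graphs. Otherwise it is NP-complete in $M$-free graphs.
\end{theorem}

\begin{proof}
The first statement follows from Theorem~\ref{thm:main}. The problem is clearly in NP. For hardness, we reduce from satisfiability of formulas in which each clause has two or three literals and each variable occurs at most three times \cite{Tov}.

Let $r\ge2$ be at least the number of vertices of every graph in $M$. A \emph{wire} is a path
\[
y_1u_1z_1\,y_2u_2z_2\cdots y_ru_rz_r
\]
in which all $u_i$ are precolored black. In any completion, if $y_1$ is black, then $z_1$ is white, so $y_2$ is black, and so on. Thus $z_r$ is white.

For each clause, take a path on three vertices, and assign to each occurrence $o$ of a literal in the clause its own vertex $a_o$ of the path. If one vertex is left over, precolor it black. For each $o$, take a new wire, join $a_o$ to its first vertex, and denote its last vertex by $f_o$. For each two occurrences $o,o'$ of complementary literals, take a new wire and join its two ends to $f_o$ and $f_{o'}$, respectively.

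The resulting graph has maximum degree at most three. Every cycle, and every path between two vertices of degree three, has more than $r$ vertices. So all induced subgraphs with at most $r$ vertices belong to $\mathcal S$, and the graph is $M$-free.

Suppose that the precoloring can be completed. Each clause path has a white vertex $a_o$. If $a_o$ is white, then so is $f_o$. Then $f_{o'}$, and hence $a_{o'}$, is black for every complementary occurrence $o'$. The literals of the white vertices $a_o$ can therefore all be made true, and this satisfies the formula.

Conversely, take a satisfying assignment and choose one true occurrence in each clause. Color its vertex white and the other two vertices of the clause path black. On the wire from $a_o$ to $f_o$, color the $y_i$ black and the $z_i$ white if $o$ is chosen, and do the opposite otherwise. Now consider a wire between $f_o$ and $f_{o'}$. At least one of these two vertices is black. As the wire is symmetric, we may assume that $f_{o'}$ is black and adjacent to $z_r$. Color all $z_i$ white and $y_2,\dots,y_r$ black, and give $y_1$ the color opposite to that of $f_o$. The white vertices are independent, and every black component has at most two vertices.
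\end{proof}

\section{Conclusion}\label{sec:conclusion}

We have determined the complexity of {\sc monopolar extension} in every class defined by finitely many forbidden induced subgraphs. In all the tractable cases, the partition can also be optimized.

Our algorithm applies to the plain recognition of monopolar graphs, but our hardness proof does not. Indeed, the graphs constructed in Section~\ref{sec:dichotomy} are monopolar once the precoloring is dropped. We do not know whether recognition is polynomial-time solvable in $F$-free graphs for some $F\notin\mathcal S$, and its full classification remains open.

The exponent of the running time depends on $F$ through Ramsey numbers, and we have made no attempt to reduce it. It would be interesting to know whether an exponent independent of $F$ is possible, already when $F$ is a path.

\end{document}
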